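\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\title{Exact generalized Tur\'an number of graphs and hypergraphs\\ with bounded components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be any graph without isolated vertices whose components have at most
$h$ vertices. For every $s\ge s_0(h)$ and every $n$, we prove that the number
of $s$-cliques in an $n$-vertex $F$-free graph is maximized by the join of a
clique and a graph of bounded clique number, and that all extremal graphs arise
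in this way. We prove the corresponding theorem for uniform hypergraphs as
well. The proof uses sunflower kernels, the Kruskal--Katona theorem and an
average over chains.
\end{abstract}

\section{Introduction}

Tur\'an \cite{Turan} found the largest number of edges in a graph with no
clique of a given order, and Zykov \cite{Zykov} showed that the same graph has
the most cliques of every smaller order. Alon and Shikhelman \cite{AS} began
the systematic study of such counting problems; see \cite{GP} for a survey.

Write $|G|$ for the number of vertices of a graph $G$ and $N(K_s,G)$ for the
number of its $s$-cliques. The \emph{generalized Tur\'an number}
$\ex(n,K_s,F)$ is the largest value of $N(K_s,G)$ over the $n$-vertex graphs
$G$ with no subgraph isomorphic to $F$. We write $G_1\cup G_2$ for the disjoint
union, $G_1+G_2$ for the join, $kH$ for $k$ disjoint copies of $H$, and $I_t$
for the edgeless graph on $t$ vertices.

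For a forbidden graph with many components, most results assume that $n$ is
very large compared with $|F|$. This is so for the work of Gerbner, Methuku and
Vizer \cite{GMV} on $kH$, of Gerbner \cite{Gerbner} on disjoint cliques, of Zhu
and Chen \cite{ZC} on linear forests, and of Liu and Wang \cite{LW} on
hypergraph matchings. Without this assumption several constructions compete,
and the problem is difficult even for edges. It was solved for matchings by
Erd\H{o}s and Gallai \cite{EG}, for $kP_3$ by Yuan and Zhang \cite{YZ}, where
$P_3$ is the path on three vertices, and for $kK_3$ with large $n$ and all $k$
by Allen, B\"ottcher, Hladk\'y and Piguet \cite{ABHP}. Asymptotic results for
bipartite components appear in \cite{GH,CLSW}. For hypergraph matchings the
problem is the Erd\H{o}s matching conjecture, which has just been proved for
large $n$ \cite{CSW,IKK}.

Exact clique counts for all $n$ are known for matchings \cite{Wang} and for
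even linear forests \cite{CYYZ}. Recently Wu and Yuan settled a conjecture of
Chen, Yang, Yuan and Zhang \cite{CYYZ} on $kP_3$.

\begin{theorem}\cite{WY}\label{thm:WY}
Let $n\ge 3k$ and $s\ge3$, and let $D$ be a largest matching on $n-k+1$
vertices. Then
$\ex(n,K_s,kP_3)=\max\{N(K_s,K_{3k-1}),\,N(K_s,K_{k-1}+D)\}$.
\end{theorem}

These proofs depend on special features of matchings and paths. It is natural
to ask what takes the place of Theorem~\ref{thm:WY} when the components are
arbitrary. We answer this question for all $n$ and any number of components,
provided that $s$ exceeds a constant depending only on the order of the
components.

Throughout, $F=H_1\cup\cdots\cup H_k$, where the \emph{pieces} $H_l$ have
between $2$ and $h$ vertices, have no isolated vertices, and fall into at most
$\kappa$ isomorphism types. For a graph $D$, possibly with no vertices, put
$$\tau(H,D)=\min\{i\ge0:H\subseteq K_i+D\},\qquad
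\sigma(D)=\sum_{l=1}^k\tau(H_l,D).$$
Every copy of $H_l$ in $K_c+D$ has at least $\tau(H_l,D)$ vertices in $K_c$. So
$K_c+D$ is $F$-free whenever $c<\sigma(D)$. We call $K_c+D$ a \emph{tight join}
if $c=\sigma(D)-1\ge0$. In that case $D$ avoids some piece, so its clique
number is less than $h$. Both graphs in Theorem~\ref{thm:WY} are tight joins.

The construction extends to $r$-uniform hypergraphs, or \emph{$r$-graphs},
where $r\ge2$. A \emph{clique} of an $r$-graph is a vertex set all of whose
$r$-subsets are edges, and we keep the notation $N(K_s,G)$ and $\ex(n,K_s,F)$.
A \emph{complex} is a nonempty finite family $\Delta$ of finite sets that is
closed under taking subsets; its union is $V(\Delta)$. Let $C$ be a set of $c$
new vertices. Then $K_c*\Delta$ is the $r$-graph on $C\cup V(\Delta)$ whose
edges are the $r$-sets $E$ with $E\setminus C\in\Delta$. Define
$\tau(H,\Delta)$, $\sigma(\Delta)$ and tight joins as above, with $K_i*\Delta$
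in place of $K_i+D$. For $r=2$ this gives the same graphs as before. Our main
result is the following.

\begin{theorem}\label{thm:main}
Let $F$ be a graph or $r$-graph as above, and let
$(100h\kappa^h)^{11}\le s<|F|\le n$. Then
$$\ex(n,K_s,F)=\max\{N(K_s,J): J\text{ is a tight join and }|J|\le n\}.$$
Moreover, every extremal $G$ has the same $s$-cliques as some tight join $J$
with $V(J)\subseteq V(G)$.
\end{theorem}

The problem is trivial if $s\ge|F|$ or $n<|F|$. Since $\kappa$ is bounded in
terms of $h$, so is the threshold for $s$. When the pieces are equal, the
threshold is polynomial, and the problem for $k$ copies reduces exactly to $h$
problems about a single copy.

\begin{corollary}\label{cor:kH}
Let $H$ be a graph on $h\ge2$ vertices, none of them isolated, and let
$(100h)^{11}\le s<hk\le n$. Then
$$\ex(n,K_s,kH)=\max_{1\le i\le h}\ \max_D\ N(K_s,K_{ik-1}+D),$$
where $D$ ranges over the graphs on at most $n-ik+1$ vertices such that
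$K_{i-1}+D$ is $H$-free.
\end{corollary}

The maximum over $D$ can often be evaluated. Let $T_j(m)$ be the $j$-partite
Tur\'an graph on $m$ vertices, and let $T_0(m)$ have no vertices.

\begin{corollary}\label{cor:explicit}
Under the assumptions of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[(i)] If $F$ is the graph $K_{t_1}\cup\cdots\cup K_{t_k}$, where
$h=\max_l t_l$, and $c_j=\sum_l\max\{t_l-j,0\}-1$, then
$\ex(n,K_s,F)=\max_{0\le j<h}N\bigl(K_s,K_{c_j}+T_j(n-c_j)\bigr)$.
\item[(ii)] If $F=kT$ for a tree $T$, and $F$ has vertex cover number $\beta$,
then every extremal graph has the same $s$-cliques as $K_{|F|-1}$ or as a tight
join $K_{\beta-1}+D$.
\item[(iii)] If every piece is a tree with a perfect matching and $|F|=2\beta$,
then
$$\ex(n,K_s,F)=\max\left\{\binom{2\beta-1}{s},\
\binom{\beta-1}{s}+(n-\beta+1)\binom{\beta-1}{s-1}\right\}.$$
\item[(iv)] If $F$ is an $r$-uniform matching with $k$ edges, then
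$$\ex(n,K_s,F)=\max_{1\le i\le r}\ \sum_{j=0}^{r-i}
\binom{n-ik+1}{j}\binom{ik-1}{s-j}.$$
\end{enumerate}
\end{corollary}

We have not optimized the threshold. Theorem~\ref{thm:main} says nothing about
smaller $s$, and so it recovers Theorem~\ref{thm:WY} only for large $s$.
However, a threshold that grows with $h$ is necessary, even for trees.

\begin{proposition}\label{prop:small}
For every $s\ge3$ there is a tree $T$ such that, if $k$ is even and large and
$n$ is large in terms of $k$, then no tight join attains $\ex(n,K_s,kT)$.
\end{proposition}

Here is an outline of the proof. We attach to every clique a number $\Lambda$,
which measures how many of its vertices are needed to build $F$ robustly. A
counting lemma then shows that almost every $s$-clique lies almost entirely in
one set $U$, and that $\Lambda$ is close to $|U|$ on such cliques. As in
\cite{WY}, the Lov\'asz form of the Kruskal--Katona theorem links large cliques
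to small sets. It yields a set $C$, close to $U$, on which any small partial
copy of $F$ can be completed without waste, while each vertex outside $C$ lies
in very few $s$-cliques. Finally, copies of pieces that use too few vertices of
$C$ force $C$ to be smaller. An average over chains shows that they destroy
more cliques than they create.

\section{Auxiliary lemmas for barely \texorpdfstring{$F$}{F}-free graphs}

We work with $r$-graphs and assume the hypotheses of Theorem~\ref{thm:main}.
Put
$$p=100h\kappa^h,\qquad \eps=p^{-11},\qquad \theta_0=1-p^{-9}.$$
Then
\begin{equation}\label{eq:constants}
k>s/h\ge100p^{10}\qquad\text{and}\qquad s^{11h}\theta_0^{\,s-3h-1}\le\eps;
\end{equation}
see Appendix~\ref{app:constants}. For a complex $\Delta$, let $f_j(\Delta)$ be
the number of its members of size $j$, and let $\Delta-X$ consist of its
members disjoint from $X$. Passing to a subcomplex cannot decrease $\tau$ or
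$\sigma$.

Call a pair $(c,\Delta)$ \emph{admissible} if $0\le c<\sigma(\Delta)$ and
$c+|V(\Delta)|\le n$. Define
$$w_c(\Delta)=\sum_{B\in\Delta}\binom{c}{s-|B|},\qquad
M=M(F)=\max\{w_c(\Delta):(c,\Delta)\text{ is admissible}\}.$$
Since $w_c(\Delta)\le N(K_s,K_c*\Delta)$ and $\sigma(\{\emptyset\})=|F|$, we
have
\begin{equation}\label{eq:lower}
\ex(n,K_s,F)\ge M\ge\binom{|F|-1}{s}\ge1.
\end{equation}

\begin{lemma}\label{lem:tight}
If $(c,\Delta)$ is admissible and $K_c*\Delta$ has its vertices in an $n$-set
$V$, then $K_c*\Delta$ is contained in a tight join with vertices in $V$.
\end{lemma}

\begin{proof}
If $V(\Delta)=\emptyset$, enlarge the clique to $|F|-1$ vertices. If
$x\in V(\Delta)$ and $c<\sigma(\Delta)-1$, move $x$ into the clique. Then
$(c+1,\Delta-\{x\})$ is admissible and
$K_c*\Delta\subseteq K_{c+1}*(\Delta-\{x\})$. Repeat this step until the join
is tight or the first case applies.
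\end{proof}

The next lemma lets us ignore the bound on the number of vertices at a bounded
cost.

\begin{lemma}\label{lem:trim}
If $0\le c<\sigma(\Delta)$ and $|V(\Delta)|\le n$, then
$\binom{c}{s-j}f_j(\Delta)\le s^hM$ for every $j\ge0$.
\end{lemma}

\begin{proof}
For $j=0$, use the admissible pair $(c,\{\emptyset\})$. Let $j\ge1$ and
$f_j(\Delta)>0$. Then $\tau(H_l,\Delta)\le\max\{|H_l|-j,0\}$ for every $l$.
Since $\sigma(\Delta)>0$, some piece has more than $j$ vertices. Hence $j<h$
and
$$|F|-c>\sum_l\min\{|H_l|,j\}\ge\max\{j,k\}.$$
So $n-c\ge j$, and $c\le|F|-k\le(1-1/h)n$. Restrict $\Delta$ to a random
$(n-c)$-subset of an $n$-set containing $V(\Delta)$. Together with $c$, the
restriction forms an admissible pair. Each $j$-set survives with probability
$\binom{n-c}{j}/\binom nj\ge(\mathrm{e}h)^{-j}\ge s^{-h}$. Taking expectations
proves the lemma.
\end{proof}

We use the Kruskal--Katona theorem in the following form.

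\begin{theorem}\cite[Problem 13.31]{Lovasz}\label{thm:KK}
Let $1\le j\le b$ be integers and let $y\ge b$ be real. If a family consists of
$\binom yb$ sets of size $b$, then at least $\binom yj$ sets of size $j$ are
contained in its members.
\end{theorem}

We also need a weak form of a theorem of Daykin and H\"aggkvist \cite{DH}. We
include the standard switching proof.

\begin{lemma}\label{lem:matching}
Let $i\ge1$ and $q\ge i^2$. If every vertex of an $i$-graph on $iq$ vertices
lies in fewer than $\frac1{2i}\binom{iq-1}{i-1}$ non-edges, then the $i$-graph
has a perfect matching.
\end{lemma}

\begin{proof}
Partition the vertices into $q$ blocks of size $i$, with as many blocks as
possible being edges. Suppose that a block $\{v_1,\dots,v_i\}$ is not an edge.
Choose $i-1$ other blocks at random, order each at random, and let $S_t$
consist of their $t$-th vertices. Then $S_t$ is uniform on a family of size
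$$\frac1{(i-1)!}\prod_{a=1}^{i-1}(iq-ia)
\ge\frac{(iq)^{i-1}}{(i-1)!}\left(1-\frac{i(i-1)}{2q}\right)
\ge\frac12\binom{iq-1}{i-1}.$$
So $S_t\cup\{v_t\}$ is a non-edge with probability less than $1/i$. For some
choice all $i$ of these sets are edges, and we obtain a better partition.
\end{proof}

Call an $r$-graph \emph{barely $F$-free} if it is $F$-free but contains the
union of any $k-1$ pieces of $F$. For the rest of this section, fix a barely
$F$-free $r$-graph $G$ on $n$ vertices. The letter $T$ denotes an isomorphism
type of pieces, and $\mu_T\ge1$ is the number of pieces of that type.

The following notion comes from the delta-system method of Deza, Erd\H{o}s and
Frankl \cite{DEF}. A set $S\subseteq V(G)$ is a \emph{$T$-kernel} if, for every
set $X$ of at most $hk$ vertices, some copy of $T$ in $G$ avoids $X\setminus S$.
The vertex set of a copy of $T$ is a $T$-kernel, and so is every superset of a
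$T$-kernel. In particular, every $h$-clique is a $T$-kernel.

\begin{lemma}\label{lem:kernels}
There are no pairwise disjoint sets $S_1,\dots,S_k$, each of size at most $h$,
such that $S_l$ is an $H_l$-kernel for every $l$.
\end{lemma}

\begin{proof}
Otherwise, for $l=1,\dots,k$ in turn, replace $S_l$ by the vertex set of a copy
of $H_l$ avoiding the other $k-1$ current sets. This produces a copy of $F$.
\end{proof}

For a clique $A$ of $G$, let $L(A)$ be the complex of all
$B\subseteq V(G)\setminus A$ such that $A\cup B$ is a clique. For every
$S\subseteq A$, the join $K_{|S|}*L(A)$ is a subgraph of $G$, with $S$ as its
clique. Define
$$\lambda_T(A)=\max_{|X|\le hk}\tau\bigl(T,L(A)-X\bigr),\qquad
\Lambda(A)=\sum_T\mu_T\lambda_T(A).$$

\begin{lemma}\label{lem:levels}
Every clique $A$ of $G$ has the following properties.
\begin{enumerate}
\item[(a)] $1\le\lambda_T(A)\le|T|$ for all $T$, and so $k\le\Lambda(A)\le hk$.
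\item[(b)] Every subset of $A$ of size at least $\lambda_T(A)$ is a $T$-kernel.
Moreover, $|A|<\Lambda(A)$.
\item[(c)] There is a set $X_A\subseteq V(G)\setminus A$ with
$|X_A|\le\kappa hk$ and $\sigma(L(A)-X_A)\ge\Lambda(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove one piece of type $T$ from $F$, and let $X$ be the vertex set of a copy
of the remainder in $G$. Then $G-X$ is $T$-free, so $\lambda_T(A)\ge1$. The
upper bound in (a) is clear.

If $S\subseteq A$, $|S|\ge\lambda_T(A)$ and $|X|\le hk$, then
$K_{|S|}*(L(A)-X)$ contains a copy of $T$, and this copy avoids $X\setminus S$.
So $S$ is a $T$-kernel. Lemma~\ref{lem:kernels} now gives $|A|<\Lambda(A)$.

For (c), choose for each $T$ a set attaining the maximum in the definition of
$\lambda_T(A)$. Take the union of these sets and remove $A$.
\end{proof}

The next lemma locates the large cliques of $G$.

\begin{lemma}\label{lem:U}
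There are sets $U_1\subseteq\cdots\subseteq U_h=U$ with $u:=|U|\le hk$ such
that, for every clique $A$, some $j\in\{1,\dots,h\}$ satisfies
$$|A\setminus U_j|<h\qquad\text{and}\qquad
|\Lambda(A)-1-u|\le h\bigl(\Lambda(A)-1-|U_j|\bigr).$$
In particular, every clique has fewer than $h$ vertices outside $U$.
\end{lemma}

\begin{proof}
We assign disjoint kernels to pieces in $h$ rounds. In round $j$, as long as
some unassigned piece $H_l$ has an $H_l$-kernel of size $j$ disjoint from those
already chosen, assign that kernel to it. Let $U_j$ be the union of the kernels
chosen by the end of round $j$, and let $k_j$ be the number of pieces then
unassigned. By Lemma~\ref{lem:kernels}, $k_h\ge1$. Hence
$0\le u-|U_j|\le h(k_j-1)$.

Given $A$, let $j$ be the first round at the end of which some unassigned piece
$H_l$ has $\lambda_{H_l}(A)\le j$. This round exists because $k_h\ge1$. By
Lemma~\ref{lem:levels}(b), $|A\setminus U_j|<j$. By the choice of $j$ and
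Lemma~\ref{lem:levels}(a), a piece $H_l$ assigned in round $t\le j$ has
$\lambda_{H_l}(A)\ge t$. Thus $\Lambda(A)\ge|U_j|+k_j$. With
$g=\Lambda(A)-1-|U_j|\ge k_j-1$, we get $\Lambda(A)-1-u\le g$ and
$u-(\Lambda(A)-1)\le u-|U_j|\le hg$.
\end{proof}

Fix these sets, the sets $X_A$, and an ordering of $V(G)$. Let $Q$ be an
$s$-clique and let $R\subseteq Q$ with $|R|\le1$. Start with
$A=(Q\cap U)\cup R$. As long as $Q\cap X_A\ne\emptyset$, add the first vertex
of $Q\cap X_A$ to $A$. The final set $A$ is the \emph{$R$-closure} of $Q$. It
satisfies $Q\setminus A\in L(A)-X_A$.

For a real $x\ge0$, a family is \emph{$x$-bounded} if its members have size at
most $x$ and at most $\binom xb$ of them have size $b$, for each $b\le x$. For
example, the subsets of a set $Z$ form a $|Z|$-bounded family. We can now state
the main counting estimate.

\begin{lemma}\label{lem:count}
Let $|R|\le1$, $Z\subseteq U$ and $0\le\theta\le1$, and let $\mathcal D$ be an
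$x$-bounded family. Consider the $s$-cliques $Q\supseteq R$ such that
$(Q\cap Z)\setminus R$ belongs to $\mathcal D$ and has size at least $s-3h$,
and the $R$-closure $A$ of $Q$ satisfies $x\le\theta(\Lambda(A)-1)$. Their
number is at most
$$\theta^{s-3h}s^{11h}M/k^{|R|}.$$
For $\theta=\theta_0$ this is at most $\eps M/k^{|R|}$.
\end{lemma}

\begin{proof}
Fix $b=|(Q\cap Z)\setminus R|$ and $a=|A|$, so that $s-3h\le b\le a\le s$ and
$b\le x$. The set $A$ is built from $(Q\cap Z)\cup R$ by adding $a-b-|R|$
vertices one at a time. Each comes from $U$ or from $X_{A'}$, where $A'$ is the
current set. Since $(\kappa+1)hk\le pk$, there are at most
$\binom xb(pk)^{a-b-|R|}$ possible closures.

Fix one of them, and put $c=\Lambda(A)-1$. Then $c\ge a$, $c+1\ge k$ and
$x\le\theta c$. By Appendix~\ref{app:binomial},
\begin{equation}\label{eq:ratio}
\binom xb\le\theta^b\binom cb\le\theta^b\left(\frac{2s^2}{k}\right)^{a-b}
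\binom ca.
\end{equation}
By Lemmas~\ref{lem:levels}(c) and~\ref{lem:trim}, the number of $s$-cliques
with closure $A$ is at most
$$f_{s-a}\bigl(L(A)-X_A\bigr)\le\frac{s^hM}{\binom ca}
\le\frac{\theta^bs^hM}{\binom xb}\left(\frac{2s^2}{k}\right)^{a-b}.$$
So the pair $(a,b)$ contributes at most
$\theta^bs^h(2ps^2)^{3h}M/k^{|R|}\le\theta^{s-3h}s^{10h}M/k^{|R|}$. There are
at most $(3h+1)^2\le s$ pairs. The last assertion follows from
\eqref{eq:constants}.
\end{proof}

\section{Proof of the main theorem}

Let $G$ be an $n$-vertex $F$-free $r$-graph with $N(K_s,G)\ge M$. We prove the
following statement.
\begin{equation}\label{eq:goal}
\begin{gathered}
\text{There are a set $C\subseteq V(G)$ and a complex $\Delta$ with
$V(\Delta)\subseteq V(G)\setminus C$ such that}\\
\text{$(|C|,\Delta)$ is admissible and $Q\setminus C\in\Delta$ for every
$s$-clique $Q$ of $G$.}
\end{gathered}
\end{equation}

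Let $F'$ be a minimal union of pieces that is not contained in $G$. By
\eqref{eq:lower}, $G$ has an $s$-clique, so $s<|F'|\le n$. Every pair
admissible for $F'$ is admissible for $F$, and so $M(F')\le M(F)$. It therefore
suffices to prove \eqref{eq:goal} for $F'$. Thus we may assume that $G$ is
barely $F$-free, and we use the notation of Section~2.

\subsection{The approximate structure}

Call a clique $A$ \emph{balanced} if $|\Lambda(A)-1-u|\le k/p^7$. Below, $R$
always denotes a set of at most one vertex.

\begin{claim}\label{clm:balanced}
At most $h\eps M/k^{|R|}$ of the $s$-cliques containing $R$ have an unbalanced
$R$-closure.
\end{claim}

\begin{proof}
Let $Q$ have the unbalanced $R$-closure $A$, and take $j$ from
Lemma~\ref{lem:U}. Then $\Lambda(A)-1-|U_j|>k/(hp^7)$. Since
$\Lambda(A)\le hk$, this gives $|U_j|\le\theta_0(\Lambda(A)-1)$. Also
$|(Q\cap U_j)\setminus R|\ge s-2h$. For each $j$, apply Lemma~\ref{lem:count}
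with $Z=U_j$ and the family of all subsets of $U_j$.
\end{proof}

Taking $R=\emptyset$, we see that a balanced clique exists. Hence
\begin{equation}\label{eq:u}
k/2\le k-1-k/p^7\le u\le hk.
\end{equation}

\begin{claim}\label{clm:sparse}
Let $0\le j\le h$, and let $\mathcal E$ be a family of at most
$(1-p^{-6})\binom uj$ subsets of $U$ of size $j$. At most $\eps M/k^{|R|}$ of
the $s$-cliques $Q\supseteq R$ have a balanced $R$-closure and have all
$j$-subsets of $(Q\cap U)\setminus R$ in $\mathcal E$.
\end{claim}

\begin{proof}
If $j=0$, then $\mathcal E$ is empty and there is no such $Q$. Let $j\ge1$ and
$x=(1-\frac1{2hp^6})u$. Since $u\ge2h$,
$$\frac{\binom xj}{\binom uj}=\prod_{t=0}^{j-1}\left(1-\frac{u-x}{u-t}\right)
\ge1-\frac{2h(u-x)}{u}=1-p^{-6}.$$
So $|\mathcal E|\le\binom xj$. By Theorem~\ref{thm:KK}, the subsets of $U$ of
size at least $h$ whose $j$-subsets all lie in $\mathcal E$ form an $x$-bounded
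family. If $A$ is balanced, then \eqref{eq:u} gives
$\theta_0(\Lambda(A)-1)\ge(1-3p^{-7})u\ge x$. Apply Lemma~\ref{lem:count} with
$Z=U$.
\end{proof}

For each type $T$, let $i_T$ be the least $i\in\{1,\dots,h\}$ such that more
than $(1-p^{-6})\binom ui$ of the $i$-subsets of $U$ are $T$-kernels. If there
is no such $i$, put $i_T=h+1$. Call a clique $A$ \emph{regular} if it is
balanced and $\lambda_T(A)\ge i_T$ for every $T$.

If $\lambda_T(A)<i_T$, then $i_T\ge2$ and every $(i_T-1)$-subset of $A$ is a
$T$-kernel. Claims~\ref{clm:balanced} and~\ref{clm:sparse} therefore give
\begin{equation}\label{eq:regular}
\#\{s\text{-cliques }Q\supseteq R\text{ whose $R$-closure is not regular}\}
\le(h+\kappa)\eps M/k^{|R|}.
\end{equation}
In particular, a regular clique exists. So $i_T\le|T|$ for every $T$, and
$I:=\sum_T\mu_Ti_T$ satisfies
\begin{equation}\label{eq:I}
k\le I\le u+1+k/p^7\le u+k/p^4.
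\end{equation}

Choose a type $T_0$ maximizing $\mu_Ti_T$, and write $\mu_0=\mu_{T_0}$ and
$i_0=i_{T_0}$. Then $\mu_0i_0\ge I/\kappa$. Let $C$ be the set of vertices
$v\in V(G)$ such that $S\cup\{v\}$ is a $T_0$-kernel for all but at most
$\frac1p\binom{u-1}{i_0-1}$ of the $(i_0-1)$-subsets $S$ of $U\setminus\{v\}$.
The number of exceptional pairs $(v,S)$ with $v\in U$ is at most
$i_0p^{-6}\binom u{i_0}=p^{-6}u\binom{u-1}{i_0-1}$. Consequently,
\begin{equation}\label{eq:C}
|U\setminus C|\le u/p^5\le k/p^4
\qquad\text{and}\qquad
|C|\ge u-k/p^4\ge I-2k/p^4.
\end{equation}

The \emph{cost} of a copy of $T$ in $G$ is its number of vertices in $C$. Its
\emph{saving} is $i_T$ minus its cost.

\begin{claim}\label{clm:complete}
Let $\mathcal P$ be a family of at most $k/p^3$ disjoint copies of distinct
pieces, with total saving $g$. Then $|C|\le I-1-g$.
\end{claim}

\begin{proof}
Suppose that $|C|\ge I-g$. We find disjoint kernels for all pieces,
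contradicting Lemma~\ref{lem:kernels}. The copies in $\mathcal P$ serve as
kernels for their own pieces. Put $z=2hk/p^3$. By
Appendix~\ref{app:completion}, every integer $y\ge u/\kappa-z-1$ satisfies
\begin{equation}\label{eq:y}
y\ge h^3,\qquad \frac{hz}{y}\le\frac1{50h},\qquad
\binom yj\ge\frac1{2\kappa^h}\binom uj\quad(0\le j\le h).
\end{equation}

First consider, one at a time, the remaining pieces of types $T\ne T_0$. For
each we choose a $T$-kernel of size $i_T$ among the unused vertices of
$C\cap U$. By \eqref{eq:I} and \eqref{eq:C}, the number of unused vertices of
$C\cap U$ is always at least
$$u-\frac{k}{p^4}-\frac{hk}{p^3}-(I-\mu_0i_0)
\ge\max\left\{\mu_0i_0,\frac u\kappa\right\}-\frac{2k}{p^4}-\frac{hk}{p^3}
\ge\max\left\{\mu_0i_0,\frac u\kappa\right\}-z+h.$$
By \eqref{eq:y}, these vertices span more than $p^{-6}\binom u{i_T}$ sets of
size $i_T$. So one of these sets is a $T$-kernel, and the choice is possible.

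Now only $\mu'\le\mu_0$ pieces of type $T_0$ remain. Let $W'$ be the set of
unused vertices of $C$. Since $|C|\ge I-g$, we have $|W'|\ge\mu'i_0$. If
$|W'\cap U|\ge\mu'i_0$, let $W$ be a largest subset of $W'\cap U$ whose size is
divisible by $i_0$. Otherwise, extend $W'\cap U$ to a set $W\subseteq W'$ of
size $\mu'i_0$. In both cases
$$i_0\text{ divides }|W|,\qquad |W|\ge\max\{\mu'i_0,\ u/\kappa-z\},\qquad
|W\setminus U|\le z.$$
Let $v\in W$, and let $S$ be a random $(i_0-1)$-subset of $W\setminus\{v\}$.
Apply \eqref{eq:y} with $y=|W|-1$. The probability that $S\not\subseteq U$ is
at most $hz/y\le1/(50h)$. Since $v\in C$, the probability that $S\subseteq U$
and $S\cup\{v\}$ is not a $T_0$-kernel is at most $2\kappa^h/p=1/(50h)$. By
Lemma~\ref{lem:matching}, $W$ splits into $T_0$-kernels of size $i_0$. There
are at least $\mu'$ of them, as required.
\end{proof}

\begin{claim}\label{clm:outside}
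Every vertex outside $C$ lies in at most $M/(p^{10}k)$ of the $s$-cliques of
$G$.
\end{claim}

\begin{proof}
Claim~\ref{clm:complete} with $\mathcal P=\emptyset$ gives $|C|\le I-1$. If a
regular clique $A$ had $\lambda_{T_0}(A)>i_0$, then $\mu_0\ge k/p$ and
\eqref{eq:C} would give
$$\Lambda(A)-1\ge I-1+\mu_0\ge u-k/p^4+k/p>u+k/p^7,$$
and $A$ would not be balanced. So every regular clique $A$ has
$\lambda_{T_0}(A)=i_0$.

Let $v\notin C$, and let $\mathcal E$ consist of the $(i_0-1)$-subsets $S$ of
$U\setminus\{v\}$ such that $S\cup\{v\}$ is a $T_0$-kernel. Then
$$|\mathcal E|\le\binom u{i_0-1}-\frac1p\binom{u-1}{i_0-1}
\le\left(1-\frac1{2p}\right)\binom u{i_0-1}.$$
If an $s$-clique $Q\ni v$ has a regular $\{v\}$-closure, then
Lemma~\ref{lem:levels}(b) shows that all $(i_0-1)$-subsets of
$(Q\cap U)\setminus\{v\}$ lie in $\mathcal E$. By Claim~\ref{clm:sparse} and
\eqref{eq:regular} with $R=\{v\}$, the number of $s$-cliques containing $v$ is
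at most $(h+\kappa+1)\eps M/k\le M/(p^{10}k)$.
\end{proof}

\subsection{The exact count}

A type with few pieces may have enough cheap copies to serve all of them, so we
first adjust the numbers $i_T$. Let $j_T$ be the least
$j\in\{0,\dots,i_T-1\}$ such that $G$ has $p\mu_T$ disjoint copies of $T$, each
of cost at most $j$. If there is no such $j$, put $j_T=i_T$. Let $\mathcal P_T$
be a maximal family of disjoint copies of $T$, each of cost less than $j_T$.
Then $|\mathcal P_T|<p\mu_T$. Put
$$I'=\sum_T\mu_Tj_T,\qquad m=\max_T|\mathcal P_T|,\qquad
d=\lceil m/p\rceil .$$

\begin{claim}\label{clm:deficit}
We have $d\le k/p^3$ and $|C|+d<I'$.
\end{claim}

\begin{proof}
Let $|\mathcal P_{T^*}|=m$, and note that $d\le\mu_{T^*}$. We make at most
$\kappa+1$ requests. If $d\ge1$, we request $d$ copies from the pool
$\mathcal P_{T^*}$. For each $T$ with $j_T<i_T$, we request $\mu_T$ copies from
a pool of $p\mu_T$ disjoint copies of $T$ of cost at most $j_T$.

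All requests can be met with disjoint copies. Indeed, serve them in
nondecreasing order of size, starting with the pool $\mathcal P_{T^*}$ if
$d=1$. In every other case, a request of size $q$ has a pool of size at least
$pq/2$. The copies chosen earlier have at most $\kappa hq$ vertices, so at
least $pq/2-\kappa hq\ge q$ members of the pool are still available.

If $j_{T^*}<i_{T^*}$, discard $d$ of the $\mu_{T^*}$ copies obtained from the
second request for $T^*$. We now have disjoint copies of distinct pieces. Each
has saving at least $1$, and the total saving is at least $I-I'+d$. If there
were more than $k/p^3$ copies, then Claim~\ref{clm:complete}, applied to
$\lfloor k/p^3\rfloor$ of them, would give $|C|\le I-k/p^3$, contrary to
\eqref{eq:C}. So there are at most $k/p^3$ copies. Hence $d\le k/p^3$, and
Claim~\ref{clm:complete} gives $|C|\le I'-1-d$.
\end{proof}

Let $Y$ be the set of all vertices of the copies in the families
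$\mathcal P_T$. Put $X=Y\setminus C$ and $c=|C|$. Since $j_T\le|T|$, each of
these copies has a vertex in $X$. Thus
\begin{equation}\label{eq:Y}
d\le m\le|X|\le|Y|\le\kappa hm\le p^2d/100\le k/(100p).
\end{equation}
By maximality, every copy of $T$ in $G-Y$ has cost at least $j_T$. Since
$I'>0$, some $j_T$ is positive. Therefore $G-(C\cup X)$ has no $h$-clique. We
divide the $s$-cliques of $G$ into three classes, of sizes $N_1$, $N_2$
and~$N_3$.

\medskip\noindent\emph{Class 1: cliques meeting $X$.}
By Claim~\ref{clm:outside} and \eqref{eq:Y}, $N_1\le dM/(p^8k)$.

\medskip\noindent\emph{Class 2: cliques avoiding $X$ with fewer than $h$
vertices in $C\setminus Y$.}
Such a clique has at least $s-3h$ vertices in $Z=Y\cap C\cap U$. Put
$\theta=p^2d/k\le1/p\le\theta_0$. By \eqref{eq:Y}, every clique $A$ satisfies
$|Z|\le\theta(k-1)\le\theta(\Lambda(A)-1)$. Apply Lemma~\ref{lem:count} with
$R=\emptyset$ and the family of all subsets of $Z$. By \eqref{eq:constants},
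$N_2\le\theta\eps M=dM/(p^9k)$.

\medskip\noindent\emph{Class 3: cliques avoiding $X$ with at least $h$ vertices
in $C\setminus Y$.}
For an $h$-clique $S\subseteq C\setminus Y$, put $\Delta_S=L(S)-(C\cup X)$. If
$j_T\ge1$, then $K_{j_T-1}*\Delta_S$ is a subgraph of $G-Y$ with only $j_T-1$
vertices in $C$, so it is $T$-free. Hence $\sigma(\Delta_S)\ge I'>c+d$. By
\eqref{eq:Y}, $|V(\Delta_S)|\le n-c-d$. So $(c+d,\Delta_S)$ is admissible. The
members of $\Delta_S$ have size less than $h$, and
$\binom ca\le\frac{c}{c+d}\binom{c+d}{a}$ for $a\ge1$. Since $c+d\le hk$, we
get
\begin{equation}\label{eq:w}
w_c(\Delta_S)\le\frac{c}{c+d}\,w_{c+d}(\Delta_S)
\le\left(1-\frac d{hk}\right)M.
\end{equation}

We now average over chains, as in Lubell's proof of Sperner's theorem
\cite{Lubell}. Order $C$ uniformly at random. Let $A_a$ be the set of its first
$a$ vertices, and let $S$ consist of the first $h$ vertices of $C\setminus Y$;
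these exist by \eqref{eq:C} and \eqref{eq:Y}. Let $\mathcal B_a$ be the family
of all $B\subseteq V(G)\setminus C$ such that $A_a\cup B$ is an $s$-clique of
Class~3. Then $N_3$ is the expectation of $\sum_a\binom ca|\mathcal B_a|$.

If $B\in\mathcal B_a$, then $S\subseteq A_a$, so $S$ is a clique and $B$ is a
member of $\Delta_S$ of size $s-a$. Thus the sum is zero if $S$ is not a
clique, and otherwise
\begin{equation}\label{eq:chain}
\sum_{a=0}^c\binom ca|\mathcal B_a|\le\sum_{a=0}^c\binom ca f_{s-a}(\Delta_S)
=w_c(\Delta_S).
\end{equation}
By \eqref{eq:w}, $N_3\le(1-d/(hk))M$.

\medskip
Adding the three bounds, we obtain
$$M\le N(K_s,G)\le M-\frac dk\left(\frac1h-\frac2{p^8}\right)M.$$
Therefore $d=0$ and $N(K_s,G)=M$.

\subsection{Characterization of the extremal graphs}

Since $d=0$, we have $Y=\emptyset$ and $N_3=M$. The left side of
\eqref{eq:chain} is at most $M$ and has expectation $M$, so it equals $M$ for
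every ordering of $C$. Hence every $h$-subset $S$ of $C$ is a clique, and
equality holds in \eqref{eq:chain}. This means that $A\cup B$ is a clique
whenever $B\in\Delta_S$, $S\subseteq A\subseteq C$ and $|A|=s-|B|$.

Let $Q$ be an $s$-clique, and put $A=Q\cap C$ and $B=Q\setminus C$. Then
$|A|>h$. If $A'\subseteq C$ arises from $A$ by exchanging one vertex, then
$A\cap A'$ contains an $h$-set $S$. As $B\in\Delta_S$, the set $A'\cup B$ is a
clique. By repeated exchanges, $A'\cup B$ is a clique for every $A'\subseteq C$
of size $|A|$. Fix an $h$-subset $S_0$ of $C$. It follows that
$Q\setminus C\in\Delta_{S_0}$ for every $s$-clique $Q$. This proves
\eqref{eq:goal}.

Finally, return to the original $F$, and let $G$ be extremal. By
\eqref{eq:lower}, statement \eqref{eq:goal} applies to $G$. It gives
$N(K_s,G)\le w_{|C|}(\Delta)\le M$, so
\begin{equation}\label{eq:exM}
\ex(n,K_s,F)=M.
\end{equation}
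By \eqref{eq:goal} and Lemma~\ref{lem:tight}, every $s$-clique of $G$ is a
clique of a tight join $J$ with $V(J)\subseteq V(G)$. Since $J$ is $F$-free and
$G$ is extremal, $J$ has no other $s$-cliques. This proves
Theorem~\ref{thm:main}.\qed

\section{Proofs of the corollaries and of Proposition~\ref{prop:small}}

\begin{proof}[Proof of Corollary~\ref{cor:kH}]
Each graph in the maximum is $kH$-free. Conversely, for a tight join $K_c+D$,
put $i=\tau(H,D)$. Then $1\le i\le h$, $c=ik-1$, and $K_{i-1}+D$ is $H$-free.
Apply Theorem~\ref{thm:main} with $\kappa=1$.
\end{proof}

We use one elementary fact below. If a graph $D$ avoids a tree on at most $h$
vertices, then each nonempty subgraph of $D$ has a vertex of degree less than
$h$. Deleting such vertices in turn shows that $D$ has at most $2^h|D|$
nonempty cliques.

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
(i) If $D$ has clique number $j$, then $\sigma(D)=c_j+1$. By Zykov's theorem
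\cite{Zykov}, among the graphs on at most $n-c_j$ vertices with clique number
at most $j$, the graph $T_j(n-c_j)$ has the most cliques of every size. Also
$K_{c_j}+T_j(n-c_j)$ is $F$-free.

(ii) and (iii) In both cases $\beta$ is the vertex cover number of $F$. So
$\beta\le|F|/2$, and $K_{\beta-1}+I_{n-\beta+1}$ is $F$-free. Let $K_c+D$ be an
extremal tight join. If $|D|=0$, it is $K_{|F|-1}$. If $1\le|D|<h$, then
$c+|D|<|F|-k+h<|F|-1$, and the join is not extremal.

Let $|D|\ge h$. Then $\tau(H_l,D)$ is at most the vertex cover number of $H_l$.
In (ii), it follows that $c=\beta-1$ or $c\le\beta-1-k$. In (iii), take a leaf
of $H_l$ and delete the other $|H_l|/2-1$ vertices of its colour class. Only
one edge is left. So $c\le\beta-1-k$ if $D$ has an edge, while $c=\beta-1$ if
$D$ is edgeless.

It remains to exclude $c\le\beta-1-k$. In that case
$c+h\le(1-1/h)(\beta-1)$, because $\beta\le hk/2$ and $k\ge2h$. Since $D$
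avoids some piece,
$$N(K_s,K_c+D)\le\binom cs+2^hn\binom{c+h}{s-1}
\le\binom{\beta-1}{s}+2^h\left(1-\frac1h\right)^{s-1}n\binom{\beta-1}{s-1}.$$
The left side is positive, so $\binom{\beta-1}{s-1}>0$. Moreover,
$2^h(1-1/h)^{s-1}n<n/2<n-\beta+1$. Thus $K_{\beta-1}+I_{n-\beta+1}$ has more
$s$-cliques, a contradiction.

(iv) If the largest member of $\Delta$ has size $r-i$, where $1\le i\le r$,
then $\sigma(\Delta)=ik$; otherwise $\sigma(\Delta)=0$. The step in the proof
of Lemma~\ref{lem:tight} does not decrease $w_c(\Delta)$. So $M$ is attained
with $c=ik-1$ for some $i$, and with $\Delta$ consisting of all sets of size at
most $r-i$ on $n-ik+1$ vertices. Now use \eqref{eq:exM}.
\end{proof}

Our last example uses double stars. Chen, Liu, Sun and Wang \cite{CLSW} used
such trees to disprove a conjecture of Lang on the edge problem.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Put $t=4^{s-1}$, and let $T$ consist of two adjacent vertices with $t-1$ leaves
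attached to each. Let $G$ be the $n$-vertex graph
$K_{k/2}+I_{tk/2-1}+I_{n'}$. A copy of $T$ avoiding $K_{k/2}$ uses $t$ vertices
of $I_{tk/2-1}$. So $G$ has at most $k/2+(k/2-1)$ disjoint copies of $T$. For
fixed $k$ and $n\to\infty$,
$$N(K_s,G)\ge\left(\frac{tk}2-1\right)\binom{k/2}{s-2}n-O(1).$$
A tight join $K_c+D$ with $|D|<2t$ has bounded order. If $|D|\ge2t$, then
$c\le2k-1$ and $D$ is $T$-free, so
$$N(K_s,K_c+D)\le\left(\binom{2k}{s-1}+4^t\binom{2k}{s-2}\right)n+O(1).$$
As $k\to\infty$, the ratio of the two coefficients of $n$ tends to
$t(s-1)/4^{s-1}=s-1>1$.
\end{proof}

\appendix
\section{Detailed numerical estimates}

This appendix checks the inequalities quoted above. Recall that
$p=100h\kappa^h\ge200$ and $s\ge p^{11}$.

\subsection{The constants in \texorpdfstring{\eqref{eq:constants}}{(1)}}
\label{app:constants}

Since $s<|F|\le hk$, we have $k>s/h\ge100p^{10}$. The function $s/\ln s$ is
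increasing in our range, and $p^2\ge100hp\ge264h\ln p$. Hence
$s/\ln s\ge p^{11}/(11\ln p)\ge24hp^9$. It follows that
$$\ln\bigl(s^{11h}\theta_0^{\,s-3h-1}\bigr)\le11h\ln s-\frac{s}{2p^9}
\le-h\ln s\le\ln\eps.$$

\subsection{The binomial ratios in \texorpdfstring{\eqref{eq:ratio}}{(3)}}
\label{app:binomial}

For $b\le x\le c$ we have
$\binom xb/\binom cb=\prod_{t<b}\frac{x-t}{c-t}\le(x/c)^b$. This gives the
first inequality. If $1\le t\le a\le\min\{c,s\}$, then $c+1-t\ge1$, and so
$c+1\le(c+1-t)(t+1)$. Therefore
$$\frac{\binom c{t-1}}{\binom ct}=\frac t{c+1-t}\le\frac{t(t+1)}{c+1}
\le\frac{2s^2}{k}.$$
Multiplying over $t=b+1,\dots,a$ gives the second inequality.

\subsection{The estimates in \texorpdfstring{\eqref{eq:y}}{(9)}}
\label{app:completion}

By \eqref{eq:constants} and \eqref{eq:u}, $h\le z\le4hu/p^3$. So for
$0\le t<h$,
$$y-t\ge\frac u\kappa-2z\ge\frac u\kappa\left(1-\frac{8h\kappa}{p^3}\right)
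\ge\frac u\kappa\left(1-\frac1{2h}\right).$$
Hence $\binom yj/\binom uj\ge\kappa^{-h}(1-\frac1{2h})^h\ge1/(2\kappa^h)$ for
$0\le j\le h$. Also $y\ge u/(2\kappa)\ge k/(4\kappa)\ge h^3$, and
$hz/y\le8h^2\kappa/p^3\le1/(50h)$.

\end{document}
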